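\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\im}{{\rm i}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\diag}{\mathop{\rm diag}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf One soliton characterizes the cubic NLS equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a single soliton of $\im u_t+u_{xx}+f(|u|^2)u=0$ does not reflect linear waves, then the equation is the integrable cubic NLS equation on the range of that soliton. The result covers all $C^2$ functions $f$ and all finite sums of powers. For a stable soliton we also compute the change of velocity, between $t=-\infty$ and $t=+\infty$, caused by a small wave packet. It follows that only in the cubic equation does the soliton always leave with the velocity with which it arrived.
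\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem for the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:nls}
\im u_t+u_{xx}+f(|u|^2)u=0,\qquad u(0)=u_0,\qquad x\in\R .
\end{equation}
For $f(s)=2s$ the equation is integrable \cite{ZS}, and Cuccagna and Pelinovsky \cite{CP} proved the following.

\begin{theorem}\label{th:CP}
Let $f(s)=2s$ and $r\in(1/2,1]$. If $\langle x\rangle^r(u_0-{\rm sech})$ is small in $L^2(\R)$, then there are constants $\omega_1,v_1,\gamma_\pm,x_\pm$ such that, as $t\to\pm\infty$,
\[
\big\|u(t)-\omega_1e^{\im(v_1x+(\omega_1^2-v_1^2)t+\gamma_\pm)}\,{\rm sech}\big(\omega_1(x-2v_1t-x_\pm)\big)\big\|_{L^\infty}=O(|t|^{-1/2}).
\]
\end{theorem}

The same $\omega_1$ and $v_1$ serve in both time directions. The authors of \cite{CP} expected that, for non-integrable equations, the incoming and outgoing solitons lie on different orbits. We will confirm this for every stable soliton and every non-cubic nonlinearity in the following class.
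\begin{itemize}
\item[(H1)] The real function $f\in C^0([0,\infty))\cap C^1((0,\infty))$ vanishes at $0$, and $sf'(s)$ is locally H\"older continuous on $[0,\infty)$.
\item[(H2)] There are $\beta>\sqrt2$, exponents $0<\alpha_1<\dots<\alpha_J<\beta$ and nonzero constants $c_j$, with $J\ge0$, such that
$sf'(s)=\sum_{j=1}^Jc_js^{\alpha_j}+O(s^\beta)$ as $s\to0$.
\end{itemize}
These hypotheses are in force throughout. They hold for every $f\in C^2([0,\infty))$ with $f(0)=0$, and for every finite linear combination of positive powers of $s$.

\begin{remark}
By a soliton we mean a solution $e^{\im\omega t}\phi_\omega(x)$ with $\omega>0$ and $\phi_\omega\in H^1(\R)$ positive and even. We fix one soliton. After a rescaling, which replaces $f$ by $f/\omega$, we may assume that $\omega=1$, and we write $\phi=\phi_1$.
\end{remark}

\noindent{\em Notations:} $\Sigma$ is the space with norm $\|u\|_{H^1}+\|xu\|_{L^2}$, the bracket $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R)$, and $\widehat u$ is the unitary Fourier transform. The standard basis of $\C^2$ is $e_1,e_2$. We set $F(s)=\int_0^sf$ and
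\[
W=\phi^2f'(\phi^2),\quad V=f(\phi^2)+W,\quad
U=\begin{pmatrix}V&W\\W&V\end{pmatrix},\quad \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

Writing $u=e^{\im t}(\phi+w)$ and keeping the linear terms, we get
\begin{equation}\label{eq:lin}
\im w_t+w_{xx}-w+Vw+W\overline w=0 .
\end{equation}
The function $w=e^{-\im\lambda t}\psi_1+\overline{e^{-\im\lambda t}\psi_2}$ solves \eqref{eq:lin} if $\psi=(\psi_1,\psi_2)^T$ solves the spectral system
\begin{equation}\label{eq:spec}
\psi''+U\psi=\diag(1-\lambda,1+\lambda)\,\psi .
\end{equation}
For $\lambda=1+k^2$, with $k>0$ outside a discrete set, there is a solution such that
\begin{equation}\label{eq:Psi}
\Psi(x,k)=\begin{cases}(e^{\im kx}+R(k)e^{-\im kx})e_1+o(1),&x\to-\infty,\\
T(k)e^{\im kx}e_1+o(1),&x\to+\infty.\end{cases}
\end{equation}
The reflection and transmission coefficients $R$ and $T$ extend analytically to $(0,\infty)$, and $|R|^2+|T|^2=1$; see Section \ref{sec:scatt}. We call the soliton {\em transparent} if $R\equiv0$. Our main result is the following.

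\begin{theorem}\label{th:rigid}
The following statements are equivalent.
\begin{itemize}
\item[(i)] There is $c>0$ such that $f(s)=cs$ for $0\le s\le\phi(0)^2$.
\item[(ii)] The soliton $\phi$ is transparent.
\item[(iii)] The zeros of $R$ have an accumulation point in $(0,\infty)$.
\end{itemize}
\end{theorem}

The soliton in Theorem \ref{th:rigid} may have any size and need not be stable. For the nonlinear result we assume the Vakhitov--Kolokolov condition
\begin{equation}\label{eq:VK}
\partial_\omega\|\phi_\omega\|_{L^2}^2>0\quad\text{at }\omega=1 .
\end{equation}
By orbital stability \cite{W2,GSS}, for $u_0$ close to $\phi$ the solution is then global, and there are functions $\vartheta(t)$ and $y(t)$ with
\begin{equation}\label{eq:orb}
\sup_{t\in\R}\|u(t)-e^{\im\vartheta(t)}\phi(\cdot-y(t))\|_{H^1}\le C\|u_0-\phi\|_{H^1}.
\end{equation}
Two choices of $y$ differ by a bounded function. Given $g\in C_0^\infty((1,\infty))$, we consider the wave packet
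\begin{equation}\label{eq:packet}
w(t,x)=\frac1{\sqrt{2\pi}}\int\Big(g(k)e^{-\im(1+k^2)t}\Psi_1(x,k)+\overline{g(k)e^{-\im(1+k^2)t}\Psi_2(x,k)}\Big)dk .
\end{equation}
It solves \eqref{eq:lin}, and we will see that $h:=w(0)$ belongs to $\Sigma$.

\begin{theorem}\label{th:recoil}
Assume \eqref{eq:VK}.
\begin{itemize}
\item[(a)] If $\|u_0-\phi\|_\Sigma$ is small, the limits $v_\pm=\lim_{t\to\pm\infty}y(t)/t$ exist.
\item[(b)] Fix $g\in C_0^\infty((1,\infty))$. As $\epsilon\to0$, uniformly for $\|u_0-\phi-\epsilon h\|_\Sigma\le\epsilon^2$,
\begin{equation}\label{eq:recoil}
v_+-v_-=\frac{4\epsilon^2}{\|\phi\|_{L^2}^2}\int k\,|R(k)|^2|g(k)|^2dk+o(\epsilon^2).
\end{equation}
\end{itemize}
\end{theorem}

Together the two theorems give a converse to Theorem \ref{th:CP}.

\begin{corollary}\label{cor:converse}
Assume \eqref{eq:VK}. If $f$ is not linear on $[0,\phi(0)^2]$, then $\phi$ is in the closure of an open subset of $\Sigma$ on which $v_+\ne v_-$. If $f$ is real analytic on $(0,\infty)$, then $v_+=v_-$ for all $u_0$ near $\phi$ if and only if \eqref{eq:nls} is the cubic NLS equation.
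\end{corollary}

The implication (i)$\Rightarrow$(ii) of Theorem \ref{th:rigid} is classical, since for the cubic equation the solutions of \eqref{eq:spec} are explicit \cite{Ka}. Koller, Hwang and Olshanii \cite{KHO} argued from this and other examples that transparency is a necessary feature of integrable equations. Kevrekidis \cite{Ke} had proposed the absence of internal modes as another such feature. To our knowledge, the converse implication was not known. It is false for Klein--Gordon equations: the kink of the non-integrable $\phi^4$ model is transparent and has an internal mode. Reflection from the dark solitons of general NLS equations is studied in \cite{Ta}.

Since \cite{CP}, soliton resolution for generic data of the cubic equation has been obtained in \cite{BJM}, and stability under even perturbations has been proved without integrability in \cite{LL}. For other nonlinearities, asymptotic stability is known under assumptions on internal modes and threshold resonances; see \cite{BP,Ma,Ri,CG} and the references there. These results treat each time direction separately. Theorem \ref{th:recoil} compares the two directions, and it needs neither spectral assumptions nor asymptotic stability. Formula \eqref{eq:recoil} is the law of radiation pressure, which is familiar at a formal level in the physics literature \cite{FLR}.

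The closest rigorous results concern collisions of two solitons. Inelasticity for generalized KdV equations is due to Martel and Merle \cite{MM} and Mu\~noz \cite{Mu}. For \eqref{eq:nls}, Perelman \cite{Pe} showed that a small soliton which hits a large one in general splits into a transmitted and a reflected wave. The splitting is governed by $T$ and $R$, and Theorem \ref{th:rigid} shows that $R$ has only isolated zeros unless the equation is cubic.

The system \eqref{eq:spec} has one open and one closed channel, and $R$ sees only the first. The main new step is to show that transparency forces the two channels to decouple. We continue the identity $R=0$ around the branch points $\lambda=\pm1$ and combine it with a Pl\"ucker relation. The Jost solution then turns out to be rational in the spectral parameter, as in the scalar theory of Kay and Moses \cite{KM}. Any deviation of $f$ from a linear function creates a pole of this rational function at a point which the spectral theory of ground states forbids.

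The proof of Theorem \ref{th:recoil} uses convex functions of $x/t$, as in Graf \cite{Gf}, and a localized action, as in Martel, Merle and Tsai \cite{MMT}. The focusing term in the virial identity is not integrable in time, and we handle it by a maximum principle. The bound $\beta>\sqrt2$ is what allows us to reach the branch points, and we do not know whether it can be lowered. The restriction $k>1$ in \eqref{eq:packet} comes from the method and does not affect Corollary \ref{cor:converse}.

In Section \ref{sec:scatt} we set up the direct scattering theory of \eqref{eq:spec}. Theorem \ref{th:rigid} is proved in Section \ref{sec:transp}, and Theorem \ref{th:recoil} in Section \ref{sec:recoil}.

\section{Direct scattering for the linearized equation}\label{sec:scatt}

We start from standard facts \cite{BL,W1}. We have $\phi'^2=\phi^2-F(\phi^2)$, $\phi'>0$ for $x<0$, and $\phi\sim c_0e^x$ as $x\to-\infty$ for some $c_0>0$. Set $L_\pm=-\partial_x^2+1-V\mp W$. Then $L_-\ge0$, with kernel spanned by $\phi$. The operator $L_+$ has kernel spanned by $\phi'$ and exactly one negative eigenvalue. The function $\g=\phi'/\phi$ tends to $\pm1$ as $x\to\mp\infty$, and
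\begin{equation}\label{eq:constraint}
\g'=1-(V-W)-\g^2,\qquad (V-W)'=2\g W .
\end{equation}

Let $\Gamma$ be the finite set of those sums of the numbers $2\alpha_j$ which are smaller than $2\beta$. Repetitions and the empty sum $0$ are allowed. Integrating $dx=(1-F(\phi^2)/\phi^2)^{-1/2}d\log\phi$ and inverting, we see that $e^{-x}\phi$ has an expansion in the functions $e^{\gamma x}$, $\gamma\in\Gamma$, with remainder $O(e^{2\beta x})$. Hence
\begin{equation}\label{eq:tail}
U(x)=\sum_{\gamma\in\Gamma\setminus\{0\}}U_\gamma e^{\gamma x}+O(e^{2\beta x}),\qquad x\to-\infty .
\end{equation}

The system \eqref{eq:spec} is invariant under $x\to-x$, under complex conjugation, and under $(\lambda,\psi)\to(-\lambda,\sigma_1\psi)$. The Wronskian $\{\psi,\chi\}=\psi^T\chi'-\psi'^T\chi$ of two solutions is constant. Since $U$ decays exponentially, at each end of $\R$ there is a basis of solutions asymptotic to solutions of the system with $U=0$. In terms of $p=\psi_1+\psi_2$ and $q=\psi_1-\psi_2$, the system reads
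\begin{equation}\label{eq:pq}
L_+p=\lambda q,\qquad L_-q=\lambda p .
\end{equation}
We call $\lambda$ an eigenvalue if there is a nonzero solution in $L^2$. The next lemma is well known.

\begin{lemma}\label{lem:nonreal}
A non-real eigenvalue is purely imaginary and has a one-dimensional eigenspace. If there is no non-real eigenvalue, then
\begin{equation}\label{eq:pos}
\langle L_+p,p\rangle\ge0\quad\text{for all $p\in H^1(\R)$ with $p\perp\phi$.}
\end{equation}
\end{lemma}

\proof Let $(p,q)$ be an eigenfunction with $\lambda\notin\R$. If $L_-q=0$, then $p=q=0$. So $\langle L_-q,q\rangle>0$, and \eqref{eq:pq} gives $\langle L_+p,p\rangle=(\lambda/\overline\lambda)\langle L_-q,q\rangle$. The left side is real, so $\lambda/\overline\lambda=-1$. Thus $\langle L_+p,p\rangle<0$ for every eigenfunction, and the eigenspace has dimension one because $L_+$ has only one negative eigenvalue. The last statement is the classical instability criterion \cite{VK,Gr}. \qed

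\vspace{0.25cm}

The proof of the following lemma uses a factorization found in \cite{CGNT,Ma,Ri}. The positivity argument is in the spirit of the exclusion of embedded eigenvalues in \cite{KS}.

\begin{lemma}\label{lem:growth}
Assume \eqref{eq:pos}, and let $\lambda>0$ and $\mu=\sqrt{1+\lambda}$. A nonzero solution of \eqref{eq:spec} which is $O(e^{\mu x})$ as $x\to-\infty$ cannot be $o(e^x)$ as $x\to+\infty$.
\end{lemma}

\proof Set $S=\partial_x-\g$ and $S^*=-\partial_x-\g$, so that $L_-=S^*S$. Define
\[
M_+=SS^*,\qquad M_-=L_+-6\g' .
\]
For a real function $X$ with $X'$ compactly supported, put $\widetilde Z=S(\phi X)=\phi X'$ and $\widetilde p=-S^*(\phi X)=\widetilde Z+2\phi'X$. Using $L_+(\phi'X)=-2\phi''X'-\phi'X''$ and integrating by parts, we obtain
\[
\langle L_+\widetilde p,\widetilde p\rangle=\langle L_+\widetilde Z,\widetilde Z\rangle+6\int(\phi'^2-\phi\phi'')X'^2dx=\langle M_-\widetilde Z,\widetilde Z\rangle .
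\]
By polarization, $SL_+S^*=S^*M_-S$ in the sense of distributions. Also $\widetilde p\phi=(\phi^2X)'$ has integral zero, so \eqref{eq:pos} gives $M_-\ge0$. By Sturm's theory, the solution $\xi_-\sim e^x$ (as $x\to-\infty$) of $M_-\xi_-=0$ is therefore positive on $\R$. The positive function $\xi_+=\phi^{-1}\int_{-\infty}^x\phi^2$ solves $M_+\xi_+=0$, and it is comparable to $e^x$ at both ends.

We may normalize the given solution so that it is real and $\psi\sim e^{\mu x}e_2$ at $-\infty$. Set
\[
Z=-S^2q=\lambda p+2\g Sq,\qquad Y=-\lambda^{-1}M_-Z .
\]
The factorization and \eqref{eq:pq} give $S^*Y=\lambda Sq$, and hence $M_+Y=-\lambda Z$. By \eqref{eq:constraint} and \eqref{eq:pq}, the functions $Z,Z',Y,Y'$ are linear combinations of $p,p',q,q'$ with continuous coefficients which converge at $\pm\infty$. At $-\infty$ we find $Z\sim Y\sim(\mu-1)^2e^{\mu x}$, and the derivatives are $O(e^{\mu x})$. Therefore
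\[
\xi_-^2(Z/\xi_-)'=\lambda\int_{-\infty}^x\xi_-Y,\qquad
\xi_+^2(Y/\xi_+)'=\lambda\int_{-\infty}^x\xi_+Z .
\]
Both quotients increase as long as $Z$ and $Y$ are positive, so they increase on all of $\R$. Thus $Y\ge c\,e^x$ for $x\geq0$, with $c>0$. If $\psi$ were $o(e^x)$ at $+\infty$, then so would be $\psi'$ and $Y$. \qed

\vspace{0.25cm}

From now on we write
\[
\nu^2=1-\lambda,\qquad \mu^2=1+\lambda=2-\nu^2 .
\]
Note that $|\Re\mu|>|\Re\nu|$ exactly when $\Re(\nu^2)<1$. The function $e^{\nu x}m$ solves \eqref{eq:spec} if and only if
\begin{equation}\label{eq:m}
m''+2\nu m'+\diag(0,2\nu^2-2)\,m+Um=0 .
\end{equation}
We construct two solutions of \eqref{eq:m}. The first is of Beals--Coifman type \cite{BC}; compare also \cite{BP,KS}. Fix $\delta\in(0,1/8)$ with $|U|\le Ce^{-7\delta|x|}$, and set
\[
\mathcal O=\{\nu:\ \Re\nu>-\delta,\ \Re(\nu^2)<1\}.
\]
In $\mathcal O$ we take the root $\mu$ with $\Re\mu>0$, and then $\Re\mu>1$. Consider the system
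\begin{equation}\label{eq:fred}
\begin{aligned}
n_1(x)&=1-\int_{-\infty}^x\frac{1-e^{-2\nu(x-y)}}{2\nu}\,(Un)_1(y)\,dy,\\
n_2(x)&=\int_\R\frac{e^{-\mu|x-y|-\nu(x-y)}}{2\mu}\,(Un)_2(y)\,dy .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:n}
The system \eqref{eq:fred} has a solution $n(\cdot,\nu)$ which is meromorphic in $\nu\in\mathcal O$, with values in the space of continuous functions with norm $\sup e^{-3\delta|x|}|n(x)|$. It solves \eqref{eq:m}. For each $x$, we have $n=e_1+O(1/\nu)$ and $n'=O(1)$ as $\nu\to\infty$ in $\mathcal O$.
\end{lemma}

\proof The first kernel is bounded by $e^{2\delta(x-y)}\min(x-y,|\nu|^{-1})$ and the second by $|2\mu|^{-1}$. Their derivatives in $x$ are $O(e^{2\delta|x-y|})$, uniformly for large $\nu$. So the integral operator is compact by the Arzel\`a--Ascoli theorem, it is holomorphic in $\nu$, and its norm is $O(1/\nu)$. The lemma follows from the analytic Fredholm theorem. \qed

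\vspace{0.25cm}

The functions
\[
a(\nu)=1-\frac1{2\nu}\int_\R(Un)_1\,dy,\qquad b(\nu)=\frac1{2\nu}\int_\R e^{2\nu y}(Un)_1\,dy
\]
are meromorphic in the strip $|\Re\nu|<\delta$. For imaginary $\nu\neq0$ which is not a pole, \eqref{eq:fred} shows that $e^{\nu x}n$ equals $e^{\nu x}e_1$ at $-\infty$ and $(ae^{\nu x}+be^{-\nu x})e_1$ at $+\infty$, up to errors $O(e^{-\delta|x|})$. The same is true after one differentiation. The Wronskian with the conjugate solution gives $|a|^2-|b|^2=1$. We obtain \eqref{eq:Psi} with
\[
\Psi(x,k)=\frac{e^{\im kx}n(-x,-\im k)}{a(-\im k)},\qquad T(k)=\frac1{a(-\im k)},\qquad R(k)=\frac{b(-\im k)}{a(-\im k)} .
\]
The same Wronskian shows that \eqref{eq:Psi} determines $R$ and $T$. These functions are meromorphic near $(0,\infty)$ and bounded on it, so they are analytic there. In particular, (ii) and (iii) in Theorem \ref{th:rigid} are equivalent, and both mean that $b\equiv0$.

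\begin{remark}\label{rem:nopole}
Under \eqref{eq:pos}, the function $\Psi$ has no pole on $(0,\infty)$. Indeed, $R$ and $T$ are regular, so the leading Laurent coefficient at a pole would be a solution decaying at both ends. Lemma \ref{lem:growth} excludes this.
\end{remark}

The second solution is determined by its expansion at $-\infty$. Set
\[
\Xi_\gamma(\nu)=\diag\big(\gamma(2\nu+\gamma),\ (\nu+\gamma)^2+\nu^2-2\big).
\]
Define rational functions $m_\gamma(\nu)$, for $\gamma\in\Gamma$, by $m_0=e_1$ and
\begin{equation}\label{eq:rec}
\Xi_\gamma\,m_\gamma=-\sum_{\gamma'+\gamma''=\gamma,\ \gamma'>0}U_{\gamma'}m_{\gamma''} .
\end{equation}
Their poles lie among the points $-\gamma/2$ and $-\gamma/2\pm\sqrt{1-\gamma^2/4}$, with $\gamma>0$. None of these belongs to the first of the two sets
\[
\mathcal W=\{\Re\nu>0,\ \Re(\nu^2)\ge1\}\ \subset\ \Omega=\{\Re\nu+2\beta>\max(|\Re\nu|,|\Re\mu|)\}.
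\]

\begin{lemma}\label{lem:m}
For $\nu\in\Omega$ not a pole of the $m_\gamma$, equation \eqref{eq:m} has a solution with
\begin{equation}\label{eq:mexp}
m(x,\nu)=\sum_{\gamma\in\Gamma}m_\gamma(\nu)e^{\gamma x}+O(e^{2\beta x}),\qquad x\to-\infty,
\end{equation}
and the expansion can be differentiated once. The solution is meromorphic in $\nu\in\Omega$, and the orders of its poles are bounded independently of $x$. For each $x$, we have $m=e_1+O(1/\nu)$ and $m'=O(1)$ as $\nu\to\infty$ in $\mathcal W$.
\end{lemma}

\proof By \eqref{eq:tail} and \eqref{eq:rec}, the sum in \eqref{eq:mexp} solves \eqref{eq:m} up to an error $\mathcal R=O(e^{2\beta x})$, which is rational in $\nu$. The kernel
\[
\mathcal G(z)=e^{-\nu z}\diag\Big(\frac{\sinh\nu z}\nu,\frac{\sinh\mu z}\mu\Big)
\]
is entire in $\nu$. For $\nu\in\Omega$, both $e^{-2\beta z}\mathcal G(z)$ and $e^{-2\beta z}\mathcal G'(z)$ decay exponentially as $z\to+\infty$. So the Volterra equation for the remainder,
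\[
r(x)=-\int_{-\infty}^x\mathcal G(x-y)(Ur+\mathcal R)(y)\,dy,
\]
is solved by iteration in $e^{2\beta x}L^\infty(-\infty,0]$, locally uniformly in $\nu$. We extend $m$ to $x>0$ by \eqref{eq:m}.

For $\nu\in\mathcal W$, no nonzero solution of \eqref{eq:m} with $U=0$ tends to zero at $-\infty$. Hence $m=e_1-\int_{-\infty}^x\mathcal G(x-y)Um\,dy$. For large $\nu\in\mathcal W$ we have $\mathcal G=O(1/\nu)$ and $\mathcal G'=O(1)$, uniformly in $z\ge0$. This gives the last statement. \qed

\section{Transparent solitons}\label{sec:transp}

We first recall why (i) implies (ii) in Theorem \ref{th:rigid}. For $c\in\R$ set
\[
\phi_c=\frac{c_0e^x}{1+cc_0^2e^{2x}/8},\qquad W_c=c\phi_c^2,\qquad V_c=2W_c,\qquad \g_c=\phi_c'/\phi_c .
\]
These are the quantities associated with $f(s)=cs$. For $c<0$ they are defined only on a half-line. They satisfy \eqref{eq:constraint} and $\g_c^2=1-W_c/2$. Substitution shows that
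\begin{equation}\label{eq:mc}
m^c(x,\nu)=(\nu+1)^{-2}\big((\nu+\g_c)^2,\ -W_c/2\big)^T
\end{equation}
solves \eqref{eq:m} with potentials $V_c,W_c$. If (i) holds, then $\phi=\phi_c$, and $e^{\im kx}m^c(x,\im k)$ contains no reflected wave. So $R\equiv0$.

For the rest of this section we assume that $\phi$ is transparent.

\subsection{Decoupling of the two channels}

\begin{proposition}\label{prop:decouple}
For $\nu=\im k$, with $k$ real, small and outside a discrete set, we have $n(x,\nu)=m(x,\nu)$ and
\begin{equation}\label{eq:decouple}
m(x,\nu)=a(\nu)\,m(-x,-\nu).
\end{equation}
\end{proposition}

\proof Consider the Riemann surface
\[
\mathcal C=\{(\nu,\mu):\ \nu^2+\mu^2=2,\ |\Re\nu|<\beta,\ |\Re\mu|<\beta\}.
\]
If we write $(\nu,\mu)=\sqrt2(\cos\zeta,\sin\zeta)$, then $\mathcal C$ is given by
\[
\cosh(\Im\zeta)\max(|\cos\Re\zeta|,|\sin\Re\zeta|)<\beta/\sqrt2 .
\]
Since $\beta>\sqrt2$, it is a connected annulus. It contains the points $(\im k,\sqrt{2+k^2})$ for small real $k$.

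On $\mathcal C$ the four numbers $\pm\nu,\pm\mu$ belong to $\Omega$. So we have four solutions of \eqref{eq:spec}, meromorphic on $\mathcal C$:
\[
\psi^1=e^{\nu x}m(x,\nu),\quad\psi^2=e^{-\nu x}m(x,-\nu),\quad
\psi^3=e^{\mu x}\sigma_1m(x,\mu),\quad\psi^4=e^{-\mu x}\sigma_1m(x,-\mu).
\]
By \eqref{eq:mexp}, each Wronskian is a finite sum of exponentials plus a term which tends to zero at $-\infty$. Being constant, it equals the coefficient of the exponent zero. At a generic point no exponent $\pm\nu\pm\mu+\gamma$ vanishes. Therefore
\begin{equation}\label{eq:wr}
\{\psi^1,\psi^2\}=-2\nu,\qquad\{\psi^3,\psi^4\}=-2\mu,\qquad\{\psi^i,\psi^l\}=0\ \text{ for }i\le2<l .
\end{equation}
Define
\[
\D_{il}=\det[\psi^i(0),\psi^l(0)],\qquad \N_{il}=\det[\partial_x\psi^i(0),\partial_x\psi^l(0)].
\]
If $\Re\nu,\Re\mu>0$, a zero of $\D_{13}$ produces an odd eigenfunction, and a zero of $\N_{13}$ an even one. By Lemma \ref{lem:nonreal}, neither function vanishes identically. Set $\Delta(\nu,\mu)=\N_{13}/\D_{13}$. Since $\det[z,\sigma_1\widetilde z]=z_1\widetilde z_1-z_2\widetilde z_2$, we have $\Delta(\nu,\mu)=\Delta(\mu,\nu)$.

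Let now $\nu=\im k$ and $\mu=\sqrt{2+k^2}$, with $k$ small and generic. The solution $\chi=e^{\nu x}n$ is asymptotic to $e^{\nu x}e_1$ at $-\infty$. Because $b=0$, the solution $\chi(-x)$ is asymptotic to $ae^{-\nu x}e_1$ there. So there are constants $\kappa_1,\kappa_2$ with
\begin{equation}\label{eq:chi}
\chi(x)=\psi^1(x)+\kappa_1\psi^3(x),\qquad \chi(-x)=a\psi^2(x)+\kappa_2\psi^3(x).
\end{equation}
Taking values and derivatives at $x=0$, we get $\D_{13}=a\D_{23}$ and $\N_{13}=-a\N_{23}$. Thus $\Delta(-\nu,\mu)=-\Delta(\nu,\mu)$, and this identity extends to the connected surface $\mathcal C$. By symmetry $\Delta$ is odd in $\mu$ as well. In other words,
\begin{equation}\label{eq:four}
\N_{13}=\Delta\D_{13},\quad\N_{24}=\Delta\D_{24},\quad\N_{14}=-\Delta\D_{14},\quad\N_{23}=-\Delta\D_{23}.
\end{equation}

Let $\mathsf F$ be the $4\times4$ matrix with columns $(\psi^i(0),\partial_x\psi^i(0))$. Let $\mathsf J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, and let $\mathsf W=\mathsf F^T\mathsf J\mathsf F$ be the matrix of the Wronskians \eqref{eq:wr}. Then $\mathsf F\mathsf W^{-1}\mathsf F^T=\mathsf J^{-1}$. The two diagonal blocks of this identity say that
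\[
\D_{12}/\nu+\D_{34}/\mu=0,\qquad \N_{12}/\nu+\N_{34}/\mu=0 .
\]
We insert these in the Pl\"ucker relation $\D_{12}\D_{34}=\D_{13}\D_{24}-\D_{14}\D_{23}$ and in its analogue for $\N$. By \eqref{eq:four},
\[
\frac\mu\nu\N_{12}^2=\N_{14}\N_{23}-\N_{13}\N_{24}=\Delta^2(\D_{14}\D_{23}-\D_{13}\D_{24})=\frac\mu\nu\Delta^2\D_{12}^2 .
\]
So one of the two functions $\N_{12}\pm\Delta\D_{12}$ vanishes identically on $\mathcal C$. The map $\mu\to-\mu$ exchanges them, because $\D_{12}$ and $\N_{12}$ depend only on $\nu$. Hence both vanish, and
\[
\D_{12}\equiv\N_{12}\equiv0 .
\]

It follows that ${\rm span}(\psi^1,\psi^2)$ contains a nonzero odd solution and a nonzero even solution. So this plane is invariant under $x\to-x$. The same is then true of its complement with respect to the Wronskian, which is ${\rm span}(\psi^3,\psi^4)$. We can therefore split \eqref{eq:chi} into
\[
\psi^1(-x)=a\psi^2(x),\qquad \kappa_1\psi^3(-x)=\kappa_2\psi^3(x).
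\]
The first identity is \eqref{eq:decouple}. If $\kappa_1\ne0$, then $\psi^3$ is even or odd, and so $\D_{13}\N_{13}=0$. For generic $k$ this is not the case. Thus $\kappa_1=0$ and $n=m$. \qed

\subsection{Rationality of the Jost function}

\begin{proposition}\label{prop:rational}
The function $m(x,\nu)$ extends to a rational function of $\nu$ with $m(x,\infty)=e_1$. Its denominator can be chosen independent of $x$.
\end{proposition}

\proof The half-plane $\Re\nu>-\delta$ is covered by $\mathcal O$ and $\mathcal W\subset\Omega$. We have
\[
\mathcal O\cap\Omega=\{\nu\in\mathcal O:\ \Re(\mu-\nu)<2\beta\}.
\]
In $\mathcal O$ we have $|d\mu/d\nu|=|\nu/\mu|<1$. So $\Re(\mu-\nu)$ decreases along each horizontal segment of $\mathcal O$, and it tends to $0$ at the right end. Every horizontal section of $\mathcal O\cap\Omega$ is thus an interval ending on the hyperbola $\Re(\nu^2)=1$, and $\mathcal O\cap\Omega$ is connected.

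By Proposition \ref{prop:decouple}, $n=m$ on this set. Hence $m$ extends meromorphically to $\Re\nu>-\delta$. By Lemmas \ref{lem:n} and \ref{lem:m}, $m=e_1+O(1/\nu)$ and $m'=O(1)$ as $\nu\to\infty$ in this half-plane. In $\Re\nu\ge0$ the poles lie in a finite set and have bounded order, independently of $x$.

Taking the Wronskian of $\psi^1(-x)=a\psi^2(x)$ with $\psi^1(x)$, we get
\[
a(\nu)=m(0,\nu)^T\big(m(0,\nu)+\nu^{-1}m'(0,\nu)\big).
\]
So $a$ also extends meromorphically to $\Re\nu>-\delta$, and it tends to $1$ at infinity. The identity \eqref{eq:decouple} holds in the strip $|\Re\nu|<\delta$ by continuation. Therefore the formula $m(x,\nu)=m(-x,-\nu)/a(-\nu)$ extends $m$ to $\Re\nu<\delta$. The resulting function is meromorphic on $\C$ and tends to $e_1$ at infinity, so it is rational. Its poles are controlled by those in $\Re\nu\geq0$ and by the zeros of $a$. \qed

\vspace{0.25cm}

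Thus $m(x,\cdot)$ stays in a finite-dimensional space $\mathcal V$ of rational functions. Every linear functional on $\mathcal V$ is a combination of evaluations at finitely many generic points near $\nu=0$. At such points both \eqref{eq:mexp} and \eqref{eq:decouple} apply. So the asymptotics in $x$ which we know there hold in $\mathcal V$. In particular,
\begin{equation}\label{eq:limits}
m(x,\cdot)\to e_1\ \text{ as }x\to-\infty,\qquad m(x,\cdot)\to a\,e_1\ \text{ as }x\to+\infty,\qquad\text{in }\mathcal V .
\end{equation}
We will use the following consequence twice. Suppose that $m(x,\cdot)$ has a pole at $\nu_0$ for some $x$, and let $r(x)$ be the Laurent coefficient of the highest order that occurs. Then
\begin{equation}\label{eq:laurent}
\begin{gathered}
e^{\nu_0x}r(x)\ \text{ is a nonzero solution of \eqref{eq:spec} with }\lambda=1-\nu_0^2,\\
\text{and $r$ is bounded on $\R$.}
\end{gathered}
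\end{equation}

\begin{lemma}\label{lem:stable}
A transparent soliton has no non-real eigenvalue. In particular, \eqref{eq:pos} holds.
\end{lemma}

\proof By Lemma \ref{lem:nonreal}, such an eigenvalue $\lambda$ is imaginary. Then $\nu=\sqrt{1-\lambda}$ belongs to $\mathcal W$, so it is not a pole of $m$, and $\mu=\overline\nu$. The solutions which decay at $-\infty$ are spanned by $\psi=e^{\nu x}m(x,\nu)$ and $\sigma_1\overline\psi$. By \eqref{eq:limits}, at $+\infty$ these two solutions equal $e^{\nu x}(a(\nu)e_1+o(1))$ and $e^{\overline\nu x}(\overline{a(\nu)}e_2+o(1))$. An eigenfunction can therefore exist only if $a(\nu)=0$.

In that case both solutions are $o(e^{x\Re\nu})$. All four exponents $\pm\nu,\pm\mu$ have real part $\pm\Re\nu$, so both solutions decay. The eigenspace then has dimension two, which contradicts Lemma \ref{lem:nonreal}. \qed

\subsection{Proof of Theorem \ref{th:rigid}}

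It remains to prove that transparency implies (i).

\begin{lemma}\label{lem:lowpower}
There is no exponent $\alpha_j<1$ in {\rm(H2)}.
\end{lemma}

\proof Suppose that $\alpha:=\alpha_1<1$. By \eqref{eq:mexp}, $e^{-2\alpha x}(m-e_1)\to m_{2\alpha}$ in $\mathcal V$ as $x\to-\infty$. By \eqref{eq:rec}, the second component of $m_{2\alpha}$ is
\[
\frac{-c_1c_0^{2\alpha}}{(\nu+2\alpha)^2+\nu^2-2}.
\]
It has a pole at $\nu_0=\sqrt{1-\alpha^2}-\alpha\in(-1,1)$, and hence so does $m(x,\cdot)$ for some $x$. Here $\lambda=1-\nu_0^2>0$ and $\sqrt{1+\lambda}=\nu_0+2\alpha$. The solution \eqref{eq:laurent} is $O(e^{(\nu_0+2\alpha)x})$ at $-\infty$ and $O(e^{\nu_0x})$ at $+\infty$. This contradicts Lemmas \ref{lem:stable} and \ref{lem:growth}. \qed

\vspace{0.25cm}

We now know that $sf'(s)=cs+O(s^{\alpha'})$ for some $c\in\R$ and $\alpha'\in(1,2)$, and we may take $\alpha'<\beta$. We compare $m$ with the function $m^c$ of \eqref{eq:mc}, near $x=-\infty$. Their expansions agree through the term $e^{2x}$. So $m-m^c$ and its derivative in $x$ are $O(e^{2\alpha'x})$.

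Let $d(\nu)$ be a monic common denominator of $m$ and $m^c$, of degree $N$. Write
\[
d(\nu)m(x,\nu)=\sum_{l=0}^NA_l(x)\nu^{N-l},\qquad A_0=e_1,
\]
and set $A_l=0$ for $l>N$. With $\Pi=\diag(0,1)$, equation \eqref{eq:m} gives
\[
A_l''+2A_{l+1}'+2\Pi(A_{l+2}-A_l)+UA_l=0,\qquad 0\le l\le N .
\]
The equation with $l=0$ says that $(V,W)^T=-2A_1'-2\Pi A_2$. Hence the vector $\mathbf A=(A_l,A_l')_{1\le l\le N}$ solves an autonomous polynomial system of differential equations. The vector $\mathbf A^c$ built from $m^c$ solves the same system. Both tend to the same equilibrium at $-\infty$, at the rate $O(e^{2x})$. So $\mathbf Z=\mathbf A-\mathbf A^c$ satisfies
\begin{equation}\label{eq:Z}
\mathbf Z'=(\mathsf A+O(e^{2x}))\mathbf Z
\end{equation}
for a constant matrix $\mathsf A$.

\begin{lemma}\label{lem:Z}
The function $\mathbf Z$ vanishes near $-\infty$.
\end{lemma}

\proof Suppose not. By Gronwall's inequality, $\kappa=\sup\{\kappa':\mathbf Z=O(e^{\kappa'x})\}$ is finite, and $\kappa\ge2\alpha'>2$. By variation of constants in \eqref{eq:Z}, $\mathbf Z$ is a solution of $\mathbf Z'=\mathsf A\mathbf Z$ up to an error $O(e^{(\kappa+1)x})$. So, for some $\varepsilon>0$,
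\begin{equation}\label{eq:Zexp}
\mathbf Z(x)=\sum_{\Re\gamma=\kappa}e^{\gamma x}\mathbf Z_\gamma(x)+O(e^{(\kappa+\varepsilon)x}),
\end{equation}
where the sum is finite and the $\mathbf Z_\gamma$ are polynomials, not all zero. By \eqref{eq:Z}, this expansion can be differentiated.

Fix $\gamma$ with $\mathbf Z_\gamma\ne0$, and let $l$ be the degree of $\mathbf Z_\gamma$. The functions $d\,(m-m^c)$, $V-V_c$ and $W-W_c$ are linear in $\mathbf Z$. Denote by $B(\nu)$, $\mathsf v$ and $\mathsf w$ their coefficients of $x^le^{\gamma x}$. Then $B$ is a nonzero polynomial with values in $\C^2$. Subtract the equations \eqref{eq:m} for $m$ and $m^c$. Since $U_c$ and $m-e_1$ are $O(e^{2x})$, we obtain
\begin{equation}\label{eq:B}
\Xi_\gamma(\nu)B(\nu)=-d(\nu)(\mathsf v,\mathsf w)^T .
\end{equation}
In particular, $(\mathsf v,\mathsf w)\ne0$.

Next we use \eqref{eq:constraint}. The difference $\g-\g_c$ tends to zero at $-\infty$ and solves
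\[
(\g-\g_c)'+(\g+\g_c)(\g-\g_c)=-(V-V_c)+(W-W_c).
\]
Since $\g+\g_c\to2$, it is $O(e^{(\kappa-1)x})$. The second equation in \eqref{eq:constraint} then gives
\[
(V-V_c)'-(W-W_c)'=2(W-W_c)+O(e^{(\kappa+1)x}).
\]
Hence $\gamma(\mathsf v-\mathsf w)=2\mathsf w$. As $\Re\gamma>2$, both $\mathsf v$ and $\mathsf w$ are nonzero.

Set
\[
\nu_0=-\gamma/2\quad\text{if }\gamma\notin\R,\qquad
\nu_0=-\gamma/2+\im\sqrt{\gamma^2/4-1}\quad\text{if }\gamma\in\R .
\]
In both cases $\nu_0\notin\R$ and $\Re\nu_0=-\kappa/2$, and \eqref{eq:B} shows that $B/d$ has a pole at $\nu_0$. If $m-m^c$ were regular at $\nu_0$ for all $x$, then so would be its coefficient $B/d$ in the expansion \eqref{eq:Zexp}. Since $m^c$ is regular at $\nu_0$, the function $m$ has a pole there.

The coefficient $r$ in \eqref{eq:laurent} is then a linear function of $\mathbf Z$, so $r=O(e^{(\kappa-1)x})$ at $-\infty$. The solution $e^{\nu_0x}r$ is thus $O(e^{(\kappa/2-1)x})$ at $-\infty$ and $O(e^{-\kappa x/2})$ at $+\infty$. So the non-real number $1-\nu_0^2$ is an eigenvalue, which contradicts Lemma \ref{lem:stable}. \qed

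\vspace{0.25cm}

By uniqueness for the autonomous system, $\mathbf A=\mathbf A^c$ on the maximal interval $(-\infty,x_*)$ on which $\phi_c$ is defined. There $V=V_c$ and $W=W_c$. So $\phi$ and $\phi_c$ solve the same equation $\phi''=(1-V+W)\phi$, with the same asymptotics at $-\infty$, and they coincide. As $\phi$ is bounded and decays, we get $x_*=+\infty$ and $c>0$. Finally $f(\phi^2)=V-W=c\phi^2$ on $\R$, which is (i). This proves Theorem \ref{th:rigid}. \qed

\section{Proof of Theorem \ref{th:recoil}}\label{sec:recoil}

We assume \eqref{eq:VK}, and write $\rho=|u|^2$, $j=\Im(\overline uu_x)$ and $M=\|\phi\|_{L^2}^2$. We use the standard Cauchy theory in $H^1$ and in $\Sigma$, including the virial identity \cite{Ca}. The mass, the momentum $P=\int j\,dx$ and the action
\[
\mathcal S(u)=\int\big(|u_x|^2+|u|^2-F(|u|^2)\big)dx
\]
are conserved, and $\|xu(t)\|_{L^2}\le C(1+|t|)$. By \eqref{eq:orb}, our solutions are uniformly bounded in $H^1$ and in $L^\infty$. By (H1) and (H2), we can fix $\varrho\in(0,1/2]$ such that $sf'(s)$ and the differential of $u\mapsto f(|u|^2)u$ are H\"older continuous of order $2\varrho$ on the relevant bounded sets.

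For $\eta=\eta_1+\im\eta_2$ with $\eta_1,\eta_2$ real, set $Q(\eta)=\langle L_+\eta_1,\eta_1\rangle+\langle L_-\eta_2,\eta_2\rangle$. Then
\begin{equation}\label{eq:taylor}
\mathcal S(\phi+\eta)=\mathcal S(\phi)+Q(\eta)+o(\|\eta\|_{H^1}^2).
\end{equation}
Let $\phi_*$ be the even solution of $L_+\phi_*=\phi$ in $H^2$. Condition \eqref{eq:VK} means that $\langle\phi_*,\phi\rangle<0$. It implies \eqref{eq:pos} and Weinstein's coercivity estimate \cite{W1,W2}: for some $c_*>0$,
\begin{equation}\label{eq:coer}
Q(\eta)\ge c_*\|\eta\|_{H^1}^2-C\big(\langle\eta_1,\phi\rangle^2+\langle\eta_1,x\phi\rangle^2+\langle\eta_2,\phi_*\rangle^2\big).
\end{equation}

\subsection{Linear wave packets}

\begin{lemma}\label{lem:lin}
Every $L^2$ solution of \eqref{eq:lin} satisfies $\|w(t)\|_{L^2}\le C(1+|t|)\|w(0)\|_{L^2}$. For the wave packet \eqref{eq:packet} we have $h\in\Sigma$ and
\begin{equation}\label{eq:scat}
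\lim_{t\to\pm\infty}\|w(t)-e^{-\im t}e^{\im t\partial_x^2}w_\pm\|_{H^1}=0,
\end{equation}
where $\widehat w_-=g$ and $\widehat w_+(k)=(Tg)(k)+(Rg)(-k)$. Moreover,
\begin{equation}\label{eq:hcons}
\langle h_1,\phi\rangle=\langle h_2,\phi'\rangle=0,\qquad Q(h)=\int(1+k^2)|\widehat w_\pm|^2dk .
\end{equation}
\end{lemma}

\proof Equation \eqref{eq:lin} is the system $\partial_tw_1=L_-w_2$, $\partial_tw_2=-L_+w_1$. It conserves $Q(w)$, $\langle w_1,\phi\rangle$ and $\langle w_2,\phi'\rangle$. Since $L_-(x\phi)=-2\phi'$ and $L_+\phi_*=\phi$, the quantities $\langle w_1,x\phi\rangle$ and $\langle w_2,\phi_*\rangle$ are affine in $t$. By \eqref{eq:coer}, the flow has norm $O(1+|t|)$ on $H^1$. The flow is symplectic, so by duality the same bound holds on $H^{-1}$. It holds on $L^2$ by interpolation.

By Remark \ref{rem:nopole}, $\Psi$ is regular on the support of $g$. On each half-line, $\Psi$ and $\Psi'$ equal the plane waves in \eqref{eq:Psi} and their derivatives, up to terms which are continuous in $k$ and $O(e^{-\delta|x|})$. This gives $h\in\Sigma$. The contribution of these terms to $w(t)$ and $w_x(t)$ tends to zero in $L^2$, by the Riemann--Lebesgue lemma and dominated convergence.

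The plane waves contribute three free solutions, each restricted to a half-line. The incident one is concentrated in its half-line as $t\to-\infty$, and in the opposite half-line as $t\to+\infty$. For the reflected and transmitted ones the reverse is true. This proves \eqref{eq:scat}. We get \eqref{eq:hcons} by evaluating the conserved quantities as $t\to\pm\infty$. \qed

\subsection{A maximum principle for the virial identity}

Fix a smooth convex function $\theta$ with $\theta(\xi)=0$ for $\xi\le-1$ and $\theta(\xi)=\xi$ for $\xi\ge1$. For $t\ge1$ and $c\in\R$ set
\[
J(t,c)=\int\sqrt t\,\theta(\xi)\,\rho(t,x)\,dx,\qquad \xi=\frac{x-ct}{\sqrt t},\qquad
\mathfrak m(t,c)=\int_{|\xi|\le1}\rho\,dx .
\]
We have $0\le\theta(\xi)-\xi_+\le1$, and $\theta-\xi\theta'$ is supported in $[-1,1]$. With $G(s)=sf(s)-F(s)$, the local conservation laws are
\[
\rho_t=-2j_x,\qquad j_t=-\big(2|u_x|^2-\tfrac12\rho_{xx}-G(\rho)\big)_x .
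\]
They give
\begin{align}
\partial_tJ&=\int\theta'(\xi)(2j-c\rho)\,dx+O(t^{-1/2}),\label{eq:J1}\\
\partial_t^2J&=\int\frac{\theta''}{\sqrt t}\Big(\Big|2u_x-\im\Big(c+\frac\xi{2\sqrt t}\Big)u\Big|^2-2G(\rho)\Big)dx
-\int\frac{4\theta''''+\theta-\xi\theta'}{4t^{3/2}}\,\rho\,dx .\nonumber
\end{align}
Since $G'(s)=sf'(s)$, we have $|G(\rho)|\le C\rho^{1+2\varrho}$. On the interval $|\xi|\le1$ we have
\[
\rho\le\frac{\mathfrak m}{2\sqrt t}+2\mathfrak m^{1/2}\|u_x\|_{L^2}\le C\mathfrak m^{1/2}.
\]
Therefore
\begin{equation}\label{eq:J2}
\partial_t^2J\ge-C\big(t^{-3/2}\mathfrak m+t^{-1/2}\mathfrak m^{1+\varrho}\big).
\end{equation}
The function $\theta(\xi+2)+\theta(\xi-2)-2\theta(\xi)$ is nonnegative, and it is at least $1$ for $|\xi|\le1$. Hence
\begin{equation}\label{eq:J3}
\sqrt t\,\mathfrak m(t,c)\le J(t,c+2/\sqrt t)+J(t,c-2/\sqrt t)-2J(t,c).
\end{equation}

The right side of \eqref{eq:J2} need not be integrable in time. The idea of the next lemma is that we need \eqref{eq:J2} only at a point where $J$ touches a barrier from below. At such a point \eqref{eq:J3} makes $\mathfrak m$ small.

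\begin{lemma}\label{lem:max}
Given $r,K_0>0$ and $\Lambda\ge4/r^2$, there is $t_*$ with the following property. Suppose that $0<K\le K_0$, $t_0\ge t_*$, and
\begin{equation}\label{eq:apriori}
J(t,c')\le Kt,\qquad|\partial_cJ(t,c')|\le Kt\qquad\text{for }t\ge t_0,\ |c'-c|\le r .
\end{equation}
Then, for $t_0\le t_1\le t_2$,
\begin{equation}\label{eq:almost}
\frac{J(t_1,c)}{t_1}\le\frac{J(t_2,c)}{t_2}+K\Big(\frac{t_0}{t_1}+\frac1\Lambda+t_1^{-\varrho/4}\Big).
\end{equation}
\end{lemma}

\proof On the rectangle $[t_0,t_2]\times[c-r,c+r]$ consider the barrier
\[
\mathcal B(t,c')=\frac t{t_2}J(t_2,c)+K\Big(t_0+\frac t\Lambda+\Lambda t(c'-c)^2+t^{1-\varrho/4}\Big).
\]
It suffices to show that $J\le\mathcal B$. By \eqref{eq:apriori}, this holds for $t=t_0$ and for $|c'-c|\ge r/2$. It holds for $t=t_2$ because $|z|\le\Lambda^{-1}+\Lambda z^2$.

Suppose that $J-\mathcal B$ has a positive maximum at $(t,c')$. Then $t_0<t<t_2$ and $|c'-c|<r/2$. For $t_*$ large we have $2/\sqrt t\le r/2$. So the second difference in \eqref{eq:J3}, taken at $c'$, is at most the corresponding one for $\mathcal B$, which equals $8K\Lambda$. Thus $\mathfrak m(t,c')\le8K\Lambda t^{-1/2}$, and \eqref{eq:J2} gives
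\[
\partial_t^2J(t,c')\ge-C(\Lambda,K_0)\,K\,t^{-1-\varrho/2}.
\]
On the other hand, at a maximum
\[
\partial_t^2J\le\partial_t^2\mathcal B=-\tfrac\varrho4\big(1-\tfrac\varrho4\big)K\,t^{-1-\varrho/4}.
\]
These inequalities are incompatible if $t_*$ is large. \qed

\vspace{0.25cm}

We can now prove part (a) of Theorem \ref{th:recoil}. For any $c$, the bounds \eqref{eq:apriori} hold with $r=1$ and some $K$, because $\|xu(t)\|_{L^2}\le C(1+|t|)$. In \eqref{eq:almost} let first $t_2\to\infty$, then $t_1\to\infty$, and then $\Lambda\to\infty$. We find that
\[
J_\infty(c):=\lim_{t\to\infty}\frac{J(t,c)}t=\lim_{t\to\infty}\int(x/t-c)_+\,\rho\,dx
\]
exists. Taking second differences in $c$, we see that $\int\chi(x/t)\rho\,dx$ converges for every tent function $\chi$.

By \eqref{eq:orb} and the bound on $\|xu\|_{L^2}$, the quotient $y(t)/t$ is bounded for $t\geq1$. Suppose that it has two limit points $v\ne v'$. Choose a tent function with $0\le\chi\le1$, $\chi(v)=1$ and $\chi(v')=0$. By \eqref{eq:orb}, the limit of $\int\chi(x/t)\rho\,dx$ is close to $M$ along one sequence of times and close to $0$ along another. This is impossible, so $v_+$ exists. The same argument for $\overline u(-t)$ gives $v_-$.

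\subsection{The recoil formula}

From now on $\|u_0-\phi-\epsilon h\|_\Sigma\le\epsilon^2$, and we set $\ell=\log^2\epsilon$. Constants may depend on $g$. The symbol $o(\epsilon^2)$ denotes quantities which are small uniformly in $t$ and $u_0$. The symbol $o_t(1)$ denotes quantities which tend to zero as $t\to\infty$ for a fixed solution. By \eqref{eq:hcons} and \eqref{eq:taylor},
\begin{equation}\label{eq:data}
\|u\|_{L^2}^2=M+O(\epsilon^2),\qquad P=O(\epsilon^2),\qquad \mathcal S(u)=\mathcal S(\phi)+\epsilon^2Q(h)+o(\epsilon^2).
\end{equation}

We first make a convenient choice of $y(t)$. Let $\zeta(x)=\ell\,\zeta_0(x/\ell)$, where $\zeta_0\in C_0^\infty(\R)$ is odd and $\zeta_0(x)=x$ on $[-1,1]$. Consider the function $y\mapsto\int\zeta(x-y)\rho\,dx$. At a position given by \eqref{eq:orb} it is $O(\epsilon)$. Within distance $1$ of that position its derivative is $-M+O(\epsilon)$. So it has a unique zero there, at distance $O(\epsilon)$, and we take this zero as $y(t)$. By the implicit function theorem, $y$ is of class $C^1$.

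Since $\langle\phi,\phi_*\rangle\ne0$, we can adjust the phase by $O(\epsilon)$ so that
\[
u(t)=e^{\im\vartheta(t)}(\phi+\eta(t))(\cdot-y(t)),\qquad\|\eta(t)\|_{H^1}\le C\epsilon,\qquad\langle\eta_2,\phi_*\rangle=0 .
\]
From \eqref{eq:data}, \eqref{eq:taylor} and the definition of $y$ we get
\begin{equation}\label{eq:eta}
\langle\eta_1,\phi\rangle=O(\epsilon^2),\qquad\langle\eta_1,x\phi\rangle=O(\ell\epsilon^2),\qquad Q(\eta)=\epsilon^2Q(h)+o(\epsilon^2).
\end{equation}
Differentiating the equation for $y$ gives $\dot y\int\zeta'(x-y)\rho\,dx=2\int\zeta'(x-y)j\,dx$. The right side is $2P+O(\epsilon^2)$, because $\|u\|_{H^1(|x-y|\ge\ell)}\le C\epsilon$. Hence
\begin{equation}\label{eq:ydot}
y(0)=O(\epsilon),\qquad\dot y=O(\epsilon^2),\qquad M\dot y=2\int\zeta'(x-y)j\,dx+O(\epsilon^3).
\end{equation}

The next lemma says that the outgoing waves do not turn back.

\begin{lemma}\label{lem:out}
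For each fixed $c>0$,
\[
J_\infty(c)\ge\epsilon^2\int(2k-c)_+|\widehat w_+(k)|^2dk-o(\epsilon^2).
\]
\end{lemma}

\proof We check \eqref{eq:apriori} with $r=c/2$, $t_0=\ell$ and $K=C\epsilon^2$. Let $t\ge\ell$ and $|c'-c|\le c/2$. For small $\epsilon$, the weight $\mathcal A(x)=\sqrt t\,\theta((x-c't)/\sqrt t)$ is supported in $x\ge ct/4$, and there $\mathcal A\le Cx$ and $0\le\mathcal A'\le1$. By \eqref{eq:ydot} and the decay of $\phi$,
\[
\|u(t')\|_{H^1(x\ge ct/4)}\le C\epsilon\qquad\text{for }0\le t'\le t .
\]
This gives $|\partial_cJ|=t\int\mathcal A'\rho\,dx\le C\epsilon^2t$. Keeping the weight frozen in time, we also get
\[
J(t,c')=\int\mathcal A|u_0|^2dx+2\int_0^t\!\!\int\mathcal A'j\,dx\,dt'\le C\epsilon^2t .
\]
Lemma \ref{lem:max}, with $t_1=\ell^2$, $t_2\to\infty$ and $\Lambda$ arbitrarily large, now yields
\begin{equation}\label{eq:out1}
J_\infty(c)\ge\frac{J(t_1,c)}{t_1}-o(\epsilon^2)\ge\int(x/t_1-c)_+|u(t_1)|^2dx-o(\epsilon^2).
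\end{equation}

The function $z=e^{-\im t}u-\phi$ is bounded in $H^1$. It solves \eqref{eq:lin} with a source term whose $L^2$ norm is at most $C\|z\|_{L^\infty}^{2\varrho}\|z\|_{L^2}\le C\|z\|_{L^2}^{1+\varrho}$. The wave packet $w$ is bounded in $L^2$ by \eqref{eq:scat}. Duhamel's formula, Lemma \ref{lem:lin} and a continuity argument give
\[
\|z(t)-\epsilon w(t)\|_{L^2}\le C\ell^4\epsilon^{1+\varrho}=o(\epsilon)\qquad\text{for }0\le t\le\ell^2 .
\]
In \eqref{eq:out1}, replace $(\cdot-c)_+$ by a smaller bounded continuous function $\chi\geq0$ which agrees with it on $2\,{\rm supp}\,\widehat w_+$. The contribution of $\phi$ is $o(\epsilon^2)$. The lemma follows from \eqref{eq:scat} and from the standard limit
\[
\int\chi(x/t)|e^{\im t\partial_x^2}w_+|^2dx\to\int\chi(2k)|\widehat w_+|^2dk\qquad(t\to+\infty).\eqno\qed
\]

The same proof applies to the functional $\widetilde J$ built from $u(t,-x)$, with $(-2k-c)_+$ in place of $(2k-c)_+$. It also applies to $\overline u(-t)$, with $\overline{w_-}$ in place of $w_+$.

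\begin{proposition}\label{prop:vplus}
We have
\begin{equation}\label{eq:vpm}
Mv_\pm=2P-2\epsilon^2\int k\,|\widehat w_\pm(k)|^2dk+o(\epsilon^2).
\end{equation}
\end{proposition}

\proof We treat $v_+$. The formula for $v_-$ then follows by applying the argument to $\overline u(-t)$, which reverses the signs of the velocity and of both momenta.

Let $\tau\in(-1,1)$ be a number to be fixed below, and let $\varepsilon_1>0$. Choose a finite set $\mathcal K\subset\{|\kappa|>1\}$, containing points of both signs, such that every point of ${\rm supp}\,\widehat w_+$ is within $\varepsilon_1$ of $\mathcal K$. Define
\[
l_\kappa(z)=(\kappa+\tau)z+1-\kappa^2,\qquad\Phi=\max\Big(0,\ \max_{\kappa\in\mathcal K}l_\kappa\Big).
\]
Since $l_\kappa(2k)=1+k^2+2\tau k-(k-\kappa)^2$, we have
\begin{equation}\label{eq:Phi}
\Phi(2k)\ge1+k^2+2\tau k-\varepsilon_1^2\qquad\text{on }{\rm supp}\,\widehat w_+ .
\end{equation}
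The function $\Phi$ is convex and piecewise affine. It vanishes near $0$, because $|\kappa|>1$. Hence
\[
\Phi(z)=\sum_ib_i(z-z_i)_++\sum_i\widetilde b_i(-z-\widetilde z_i)_+
\]
with positive constants $b_i,\widetilde b_i,z_i,\widetilde z_i$. Set $\mathcal J(t)=\sum b_iJ(t,z_i)+\sum\widetilde b_i\widetilde J(t,\widetilde z_i)$. By Lemma \ref{lem:out}, \eqref{eq:Phi} and \eqref{eq:hcons},
\begin{equation}\label{eq:lower}
\lim_{t\to\infty}\frac{\mathcal J(t)}t\ge\epsilon^2\Big(Q(h)+2\tau\int k|\widehat w_+|^2dk-C\varepsilon_1^2\Big)-o(\epsilon^2).
\end{equation}

We now bound $\mathcal J'$ from above, for large $t$. Consider the cutoffs $\theta'(\xi)$ attached to the corners of $\Phi$. Their consecutive differences form a partition of unity $\chi_0+\sum_{\kappa\in\mathcal K}\chi_\kappa=1$. Here $\chi_\kappa\geq0$ belongs to the interval on which $\Phi=l_\kappa$, and $\chi_0\ge0$ to the interval on which $\Phi=0$. By \eqref{eq:J1} and the inequality $2\kappa j-\kappa^2\rho\le|u_x|^2$,
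\begin{equation}\label{eq:Jprime}
\begin{aligned}
\mathcal J'&=\sum_{\kappa\in\mathcal K}\int\chi_\kappa\big(2(\kappa+\tau)j+(1-\kappa^2)\rho\big)dx+o_t(1)\\
&\le\int(1-\chi_0)(|u_x|^2+|u|^2)\,dx+2\tau P-2\tau\int\chi_0j\,dx+o_t(1).
\end{aligned}
\end{equation}

By \eqref{eq:ydot}, for small $\epsilon$ the distance from $y(t)$ to the support of $1-\chi_0$ tends to infinity. Set $\chi=\chi_0(t,\cdot+y(t))$ and
\[
\mathcal E(t)=\int\chi\,(|\eta_x|^2+|\eta|^2)\,dx .
\]
Since $\chi\ge0$ and $|\chi_{xx}|\le C/t$, we have $|(\sqrt\chi)_x|\le Ct^{-1/2}$. So the first integral in the last line of \eqref{eq:Jprime} equals $Q(\eta)-Q(\sqrt\chi\,\eta)+o_t(1)$. By \eqref{eq:coer} and \eqref{eq:eta}, it is at most
\[
\epsilon^2Q(h)-c_*\mathcal E+o(\epsilon^2)+o_t(1).
\]

For large $t$, the function $\chi-\zeta'$ is supported in $|x|\ge\ell$ and is bounded by a fixed multiple of $\chi$. So \eqref{eq:ydot} gives
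\[
\Big|2\int\chi_0j\,dx-M\dot y\Big|\le C_*\mathcal E+O(\epsilon^3),
\]
where $C_*$ depends only on $\zeta_0$. We now fix $\tau\neq0$ with $|\tau|<\min(1,c_*/C_*)$. This choice does not depend on $\varepsilon_1$. The terms with $\mathcal E$ then have a favorable sign, and \eqref{eq:Jprime} becomes
\[
\tau M\dot y+\mathcal J'\le\epsilon^2Q(h)+2\tau P+o(\epsilon^2)+o_t(1).
\]
Average this inequality over a time interval whose length tends to infinity, and use \eqref{eq:lower}. The result is
\[
\tau\Big(Mv_+-2P+2\epsilon^2\int k|\widehat w_+|^2dk\Big)\le C\varepsilon_1^2\epsilon^2+o(\epsilon^2).
\]
This holds for both signs of $\tau$ and for every $\varepsilon_1>0$, which proves \eqref{eq:vpm}. \qed

\vspace{0.25cm}

By Lemma \ref{lem:lin} and $|R|^2+|T|^2=1$,
\[
\int k\big(|\widehat w_-|^2-|\widehat w_+|^2\big)dk=\int k\big(1-|T|^2+|R|^2\big)|g|^2dk=2\int k|R|^2|g|^2dk .
\]
Subtracting the two formulas \eqref{eq:vpm}, we obtain \eqref{eq:recoil}. This completes the proof of Theorem \ref{th:recoil}. \qed

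\vspace{0.25cm}

It remains to deduce Corollary \ref{cor:converse}. Suppose that $f$ is not linear on $[0,\phi(0)^2]$. By Theorem \ref{th:rigid}, the zeros of $R$ are isolated. So the integral in \eqref{eq:recoil} is positive for every $g\ne0$. Hence $v_+>v_-$ on the union, over small $\epsilon>0$, of the open balls in $\Sigma$ with center $\phi+\epsilon h$ and radius $\epsilon^2$. This proves the first statement.

If $f$ is analytic on $(0,\infty)$ and linear on $[0,\phi(0)^2]$, then $f(s)=cs$ for all $s\ge0$, with $c>0$. In that case Theorem \ref{th:CP}, applied to $\sqrt{c/2}\,u$, gives $v_+=v_-=2v_1$ for all $u_0$ close to $\phi$ in $\Sigma$. \qed

\end{document}
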